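\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\def\L{\mathbb{L}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\E{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}\newcommand{\Var}{\mathrm{Var}}
\newcommand{\br}{\mathbf{r}}\newcommand{\bn}{\mathbf{n}}\newcommand{\bo}{\mathbf{0}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\Su}{S^{\uparrow}}

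\begin{document}
\title[Exact temporal covariance in flat LPP]{Exact Temporal Covariance Asymptotics in Last Passage Percolation with Flat Initial Condition via Random Walk Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be the passage time from the line $x+y=0$ to $(n,n)$ in exponential last passage percolation. Basu, Ganguly and Zhang proved that $\Cov(X_r,X_n)=(r/n)^{4/3+o(1)}n^{2/3}$ when $r/n$ is small but bounded away from zero as $n\to\infty$. We show that this covariance is comparable to $r^{4/3}n^{-2/3}$ for all $1\le r\le n$, and that the ratio converges whenever $r$ and $n/r$ tend to infinity. The limit is expressed through the Airy$_1$ process, a Bessel process and the density of the polymer endpoint. Both results hold, with the same limit, for every deterministic initial condition that passes an integral test, and the test is sharp. The main tool is a local limit theorem for the geodesic weight profile at its maximum.
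\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Growth models in the Kardar--Parisi--Zhang (KPZ) class forget their past slowly, at a rate that depends on the initial condition. For a flat interface, Ferrari and Spohn \cite{FS} predicted that the covariance of the heights at times $\tau n$ and $n$ is of order $\tau^{4/3}n^{2/3}$ for small $\tau$. Basu, Ganguly and Zhang \cite{BGZ} confirmed the exponent for exponential last passage percolation (LPP). Their upper and lower bounds differ by a factor that diverges as $\tau\to0$, and they need $n$ to be large in terms of $\tau$. This paper finds the leading term of the covariance, however the two times separate. It also finds the growth condition on the initial data under which that term is unchanged.

\subsection{Model Definition and Main Results}
Let $(\omega_v)_{v\in\Z^2}$ be independent exponential variables of mean one. The weight of an up-right path is the sum of $\omega$ over its vertices, the last one excluded. Let $T_{u,v}$ be the largest weight of a path from $u$ to $v$. Write
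\[
\br_x=(r+x,r-x),\qquad \br=\br_0,\qquad \L_r=\{\br_x:x\in\Z\},
\]
and call $(v_1-v_2)/2$ the \emph{transversal coordinate} of $v$. For $\pi:\Z\to\R$ put
\[
X^\pi_v=\max_{y}\big(\pi(y)+T_{\bo_y,v}\big),\qquad X_n^\pi=X^\pi_{\bn}.
\]
We omit the superscript in the flat case $\pi\equiv0$. Call $\pi$ \emph{admissible} if
\begin{equation}\label{e:adm}
\int_1^\infty \pi^*(t)\,t^{-3/2}\,dt<\infty,\qquad\text{where }\pi^*(t)=\max_{|x|\le t}|\pi(x)|.
\end{equation}

Three limiting objects enter the answer. The first is $\fh(x)=2^{1/3}\cA_1(2^{-2/3}x)$, where $\cA_1$ is the Airy$_1$ process. The second is a process $R$ on $\R$, independent of $\fh$, such that $(R(x)/\sqrt2)_{x\ge0}$ and $(R(-x)/\sqrt2)_{x\ge0}$ are independent three-dimensional Bessel processes started at $0$. The third is the maximizer $\cT$ of $\cA_2(x)-x^2$, where $\cA_2$ is the Airy$_2$ process. Its density $f$ is even and was computed in \cite{MFQR}. We use the continuous version of $f$, which exists by Proposition \ref{p:llt}. Define
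\begin{equation}\label{e:kappa}
\kappa=2^{8/3}\int_\R\Cov\Big(\fh(x),\ \sup_{y\in\R}\big(\fh(y)-R(y)\big)\Big)\,dx .
\end{equation}

\begin{maintheorem}\label{t:main}
We have $0<\kappa<\infty$ and $f(0)>0$. Let $\pi$ be admissible. If $r\to\infty$, $n/r\to\infty$ and $w/(2n)^{2/3}\to\xi\in\R$, then
\[
\Cov\big(X^\pi_r,X^\pi_{\bn_w}\big)=\big(\kappa f(\xi)+o(1)\big)\,r^{4/3}n^{-2/3}.
\]
For each fixed $r$, the quantity $n^{2/3}\Cov(X_r^\pi,X_n^\pi)$ has a finite positive limit as $n\to\infty$.
\end{maintheorem}

In particular the function $\rho(\tau)=\lim_n n^{-2/3}\Cov(X_{\lfloor\tau n\rfloor},X_n)$, which exists by \cite{FO}, satisfies
\[
\rho(\tau)\sim\kappa f(0)\,\tau^{4/3}\qquad\text{as }\tau\to0 .
\]
The order of magnitude is the same for every pair of times.

\begin{theorem}[Upper Bound]\label{t:upper}
For admissible $\pi$ there is $C<\infty$ such that $\Cov(X_r^\pi,X_n^\pi)\le Cr^{4/3}n^{-2/3}$ for all $1\le r\le n$.
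\end{theorem}

\begin{theorem}[Lower Bound]\label{t:lower}
For admissible $\pi$ there is $c>0$ such that $\Cov(X_r^\pi,X_n^\pi)\ge cr^{4/3}n^{-2/3}$ for all $1\le r\le n$.
\end{theorem}

It was suggested in \cite[Section 2.1]{BGZ} that the exponent $4/3$ persists when $|\pi(x)|\le C|x|^{1/2-s}$ for some $s>0$. Such data are admissible, so the theorems above confirm this. The next result shows that \eqref{e:adm} is the right condition.

\begin{theorem}[Sharpness of the integral test]\label{t:sharp}
Let $\psi_0\ge0$ be nondecreasing, with $\psi_0(t)/\log t\to\infty$ and $\int_1^\infty\psi_0(t)t^{-3/2}dt=\infty$. Let $\pi(x)=-\psi_0(|x|)$. Then $n^{2/3}\Cov(X_r^\pi,X_n^\pi)\to\infty$ as $n\to\infty$, for every fixed $r$.
\end{theorem}

For these data Theorem \ref{t:upper} fails. So does Theorem \ref{t:main}, along sequences with $r\to\infty$ slowly. We do not evaluate \eqref{e:kappa} in closed form, and we obtain no rate of convergence in Theorem \ref{t:main}.

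\subsection{Background and Related Results}
For the droplet initial condition the covariance is of order $\tau^{2/3}n^{2/3}$ \cite{BG,FO}. Analogues are known for the KPZ equation \cite{CGH} and the inverse-gamma polymer \cite{BSS}, and Basu and Shen \cite{BS} treated random diffusive initial data.

For flat data the closest work is \cite{BGZ}, which proves
\[
c\,\tau^{4/3}\le\rho(\tau)\le C\tau^{4/3}\exp\big(C|\log\tau|^{5/6}\big).
\]
The last factor comes from the Brownian comparison of \cite{CHH}. Dauvergne \cite{Dau} has since shown that the relevant Radon--Nikodym derivative is bounded. That result concerns the Airy limit, however, and the argument of \cite{BGZ} loses further powers of $|\log\tau|$ in its Lemmas 5.2 and 5.3. Shen \cite{Shen} proved an upper bound for the flat inverse-gamma polymer without using the Airy process. For the flat KPZ fixed point, Chen and Pu \cite{CP} bound the two-time covariance at large spatial separation, and Gu, Quastel and Xian \cite{GQX} relate the equal-time covariance to coalescence of geodesics. We know of no earlier proof that $\tau^{-4/3}\rho(\tau)$ is bounded, or that it converges.

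Several ideas below are borrowed. The picture behind the exponent is from \cite{FS}, and splitting the environment at $\L_r$ and into nested strips follows \cite{BGZ}. Using monotonicity in a Gibbs property to control near maxima goes back to \cite{CH,Ham}. Our moving barrier estimate adapts the martingale argument of \cite{DSW} to bridges, and the test \eqref{e:adm} is classical for Brownian motion \cite{Uch}. Hoeffding's identity was combined with the FKG inequality to bound a covariance from below in \cite{BBF}. Bessel behaviour around a geodesic of the directed landscape was proved in \cite{DSV}, and up-to-constant small ball estimates for the position of a geodesic in \cite{BB}.

\section{Outline of the proof and the main ingredients}\label{s:outline}

Put $N=n-r+1$, $\ell=(2r)^{2/3}$ and $L=(2N)^{2/3}$. Consider the two profiles
\[
h(x)=X^\pi_{\br_x}-4r,\qquad A(x)=T_{\br_x,\bn_w}+\omega_{\bn_w},
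\]
with $A(x)=-\infty$ if there is no path. The first depends on the weights below $\L_r$ and the second on the remaining weights, so they are independent. Every path from $\L_0$ to $\bn_w$ crosses $\L_r$ once, and $\omega_{\bn_w}$ is independent of $h$. Hence
\begin{equation}\label{e:split}
\Cov(X_r^\pi,X^\pi_{\bn_w})=\Cov(h(0),F),\qquad F=\max_x\big(h(x)+A(x)\big).
\end{equation}
The profile $h$ varies by order $\sqrt\ell$ over distances of order $\ell$, while the maximizer $Z$ of $A$ is spread over an interval of length of order $L$.

\smallskip\noindent\textbf{Upper bound.} Resampling the weights that determine $h(0)$ changes $F$ only if $A$ comes close to its maximum near the origin. Given an auxiliary curve, $A$ is a random walk bridge reweighted by an increasing function. This makes near maxima no more likely than for a free bridge, and gives the probability bound $C\ell/L$ at finite $N$ with no logarithmic loss.

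\smallskip\noindent\textbf{Lower bound.} The inequality $F\ge h(0)+A(0)$ and positive association show that the covariance is at least $c\ell\,\P(F\le A(0)+K\sqrt\ell)$. We show that this probability is at least $c\min(1,\ell/L)$.

\smallskip\noindent\textbf{Exact asymptotics.} Only the event $|Z|=O(\ell)$ contributes to leading order. A local limit theorem gives $\P(Z=z)\sim f(\xi)/L$ for each such $z$. It also shows that, given $Z=z$, the profile $A(z)-A(z+\cdot)$ is close to a two-sided random walk conditioned to stay positive. Summing over $z$ and rescaling yields \eqref{e:kappa}.

\subsection{Results quoted from the literature}
Let $G(i,j)$ be the passage time from $(1,1)$ to $(i,j)$ with both endpoints included, and let $\|\cdot\|_q$ be the $L^q$ norm. Besides standard facts on random walks and correlation inequalities, we use the following.
\begin{itemize}
\item[(P1)] For $1/2\le i/j\le2$ and $q\ge1$, $\|G(i,j)-(\sqrt i+\sqrt j)^2\|_q\le C_q\,i^{1/3}$. See \cite{LR} and \cite[Theorem 4.1]{BGZ}.
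\item[(P2)] For $r,t\ge1$, with probability at least $1-Ce^{-ct}$, all $|x|\le r^{2/3}$ satisfy $X_{\br_x}\le4r+tr^{1/3}$ and $T_{\bo,\br_x}\ge4r-tr^{1/3}$. See \cite[Proposition 4.3 and Theorem 4.2(i)]{BGZ}.
\item[(P3)] For $r\ge1$ and $t\ge t_0$ the following holds with probability at least $1-Ce^{-ct^3}$. If a path from $\L_0$ to $\{\br_x:|x|\le r^{2/3}\}$ has largest absolute transversal coordinate $d\ge tr^{2/3}$, then its weight is at most $4r-cd^2/r$. This is \cite[Proposition 4.7]{BGZ} with a union bound over dyadic values of $d$.
\item[(P4)] As $N\to\infty$, the interpolated process $(G(N+xL,N-xL)-4N)/(2\sqrt L)$ converges in law, locally uniformly, to $\cA_2(x)-x^2$ \cite[Theorem 3.8]{BGZ}. As $r\to\infty$, the finite-dimensional laws of $(X_{\br_{\lfloor x\ell\rfloor}}-4r)/(2\sqrt\ell)$ converge to those of the stationary process $\fh$. See \cite{BFPS,BFS} and \cite[Section 1.2]{BGZ}.
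\item[(P5)] The maximizer $\cT$ is almost surely unique and has a density \cite{CH,MFQR}. Moreover $\P(|\cT|\le\lambda)\ge c\lambda$ for $0<\lambda<1$, by \cite[Proposition 3.4]{BGZ}.
\end{itemize}

\subsection*{Organisation of the paper}
Section \ref{s:A} studies $A$ and Section \ref{s:h} studies $h$. Theorem \ref{t:upper} is proved in Section \ref{s:upper}, Theorems \ref{t:lower} and \ref{t:sharp} in Section \ref{s:lower}, and Theorem \ref{t:main} in Section \ref{s:exact}. The random walk calculations and the Gibbs property are proved in the appendices.

Throughout, $|w|<N$ and $|w|\le\Xi L$ for a fixed $\Xi$. The constants $C,c$ may change from line to line. They may depend on $\pi$, on $\Xi$ and on any subscripts, but not on $r,n,w$.

\section{Random Walk Comparison Estimates for the Weight Profile}\label{s:A}

After rotating the lattice we may take $A(x)=G(N+w-x,N-w+x)$ for $|x-w|<N$.

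\subsection{The Gibbs property}
Let $p(s)=\frac14e^{-|s|/2}$ and let $p_k$ be its $k$-fold convolution. The words \emph{walk} and \emph{bridge} always refer to the step density $p$, which has variance $8$. As $p$ is log-concave, the joint density of a bridge is log-supermodular. So bridges satisfy the FKG inequality and are stochastically increasing in their endpoints \cite{KR}.

\begin{lemma}\label{l:gibbs}
For $N\ge2$ there is a random sequence $g$, defined jointly with $A$ and satisfying $g\le A$, with the following property. Let $[i,j]$ be an integer interval on which $A$ is finite. Given $g$ and $(A(x))_{x\notin(i,j)}$, the law of $A$ on $[i,j]$ is that of the bridge from $A(i)$ to $A(j)$, reweighted by
\[
W=\prod_{x=i}^{j-1}\Big(1-e^{\,g(x)-A(x)\wedge A(x+1)}\Big)_+ .
\]
\end{lemma}

The proof is in Appendix \ref{s:appb}. In particular $A$ is a Markov chain given $g$. Since $W$ is increasing in $A$, the FKG inequality gives the following rule, which we call \emph{domination}. Under the conditioning in Lemma \ref{l:gibbs}, a nonnegative decreasing function of $A$ has at most the expectation it has under the bridge.

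For $x,y\ge0$ let $Q_k(x,y)$ be the density at $y$ of the walk started at $x$ after $k$ steps, on the event that it is positive at times $1,\dots,k-1$. The undershoot below a level is exponential with mean $2$. Therefore $x\mapsto x+2$ is harmonic for the walk killed on entering $(-\infty,0]$. Let $\Su$ be the two-sided process whose halves are independent Markov chains started at $0$, with kernel $p(y-x)\frac{y+2}{x+2}\one_{y>0}$. By \cite[Theorem 1.1]{CC},
\begin{equation}\label{e:bessel}
\Su(\ell\,\cdot)/(2\sqrt\ell)\Rightarrow R\quad\text{locally uniformly as }\ell\to\infty .
\end{equation}
The next two lemmas are proved in Appendix \ref{s:appa}.

\begin{lemma}\label{l:kernel}
Let $k\ge2$ and $x,y\ge0$.
\begin{enumerate}
\item[(i)] $p_k(t)\ge p_k(s)\exp\big(-(t^2-s^2)_+/(16k-24)\big)$ for all real $s,t$.
\item[(ii)] $Q_k(x,y)\le\dfrac{(x+2)(y+2)}{4k-6}\,p_k(y-x)$.
\item[(iii)] If $k\to\infty$, $x=o(\sqrt k)$ and $y=O(\sqrt k)$, then $Q_k(x,y)\sim\dfrac{(x+2)(y+2)}{16\sqrt\pi\,k^{3/2}}\,e^{-y^2/(16k)}$.
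\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:bridge}
Let $S$ be the bridge from $0$ to $y$ in $m$ steps, and let $1\le k\le m$.
\begin{enumerate}
\item[(i)] $\|S_k\|_q\le C_q(\sqrt k+k|y|/m)$ for $q\ge1$.
\item[(ii)] Let $a\ge1$. Let $\varphi$ be nondecreasing, with $0\le\varphi(0)\le a$ and $\sum_{j\ge1}(\varphi(j)-\varphi(j-1))/\sqrt j\le B$. Then
\[
\P\big(S_j\ge-\varphi(j)\text{ for all }j\le k\big)\le C_B\,a\Big(\frac1{\sqrt k}+\frac{a+y_+}m\Big).
\]
\end{enumerate}
\end{lemma}

We deduce some regularity of $A$.

\begin{lemma}\label{l:reg}
\begin{enumerate}
\item[(i)] Let $M,q\ge1$ and $N\ge N_0(M)$. For every integer interval $[i,j]\subset[-ML,ML]$ we have $\|\max_{[i,j]}A-\min_{[i,j]}A\|_q\le C_{q,M}\sqrt{j-i}$.
\item[(ii)] Fix $B$ and let $\cB_M=\{A(x)\ge A(0)-B\sqrt{|x|}\text{ for some }|x|\ge ML\}$. Then $\limsup_N\P(\cB_M)\to0$ as $M\to\infty$, uniformly in $w$.
\end{enumerate}
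\end{lemma}

\begin{proof}
(i) Let $m=\lceil(M+1)L\rceil$. By (P1), $\|A(x)-4N\|_q\le C_{q,M}\sqrt L$ for $|x|\le m$. Take $x<x'$ in $[-ML,ML]$. Domination on $[x,m]$ and Lemma \ref{l:bridge}(i) give
\[
\|(A(x')-A(x))_-\|_q\le C_q\Big(\sqrt{x'-x}+\frac{x'-x}{L}\|A(m)-A(x)\|_q\Big)\le C_{q,M}\sqrt{x'-x}.
\]
The same argument on $[-m,x']$ bounds $(A(x)-A(x'))_-$. Dyadic chaining with $q>2$ finishes the proof.

(ii) Let $M$ be large. By (P3), with probability at least $1-Ce^{-cM^3}$ we have $T_{\br_x,\bn_w}\le4N-cx^2/N\le4N-cM^{3/2}\sqrt{|x|}$ for all $|x|\ge ML$. By (P1), $(A(0)-4N)/\sqrt L$ is tight. The claim follows.
\end{proof}

\subsection{Near maxima}
Fix a nondecreasing concave function $\psi\ge0$ on $[0,\infty)$ with $\int_1^\infty\psi(t)t^{-3/2}dt<\infty$. Note that $\psi(t)=o(\sqrt t)$. For $a\ge1$ define
\[
\varphi_a(x)=a^{1/2}(a^2+|x|)^{1/4}+\psi(|x|).
\]
This function is increasing in $a$ and in $|x|$, and concave on $[0,\infty)$. Comparison with integrals gives a constant $B$, depending only on $\psi$, such that
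\begin{equation}\label{e:phi1}
\sum_{j\ge1}\frac{\varphi_a(j)-\varphi_a(j-1)}{\sqrt j}\le B,\qquad\varphi_a(x)\le B\max\big(a,\sqrt{|x|}\big).
\end{equation}
It also gives, for $K\ge1$,
\begin{equation}\label{e:phi2}
\sum_{i\ge0}\frac{\varphi_a(2^iKa^2)}{\sqrt{2^iKa^2}}\le CK^{-1/4}+C\int_K^\infty\psi(t)t^{-3/2}dt .
\end{equation}
Let $A_a^*=\max_{|x|\le a^2}A(x)$ and $O_a=A_a^*-\min_{|x|\le a^2}A(x)$. Define
\begin{align*}
\cN_a&=\{A(x)\le A_a^*+\varphi_a(x)\text{ for all }x\},\\
\cR_{a,D}&=\{A(x)\ge A_a^*-\varphi_a(x)\text{ for some }|x|>D\}.
\end{align*}
On $\cN_a$ the profile nearly attains its maximum close to the origin. On $\cR_{a,D}$ it has a competing peak beyond distance $D$.

\begin{proposition}\label{p:near}
\begin{enumerate}
\item[(i)] $\P(\cN_a)\le Ca^2/L$ for all $N$ and all $a\ge1$.
\item[(ii)] For each $\eta>0$ there are $K\ge1$ and $N_0$ such that, for $N\ge N_0$ and $a\ge1$,
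\[
\P(\cN_a\cap\cR_{a,Ka^2})\le\eta a^2/L .
\]
If $a^2\le L/4$, then also $\P(\cN_a\cap\{O_a>Ka\})\le\eta a^2/L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\cB_M$ with the constant $B$ of \eqref{e:phi1}. Part (i) is trivial if $N$ is bounded or $a^2>L/4$. If $a^2>L/4$ and $K\ge4M$, then $\cR_{a,Ka^2}\subset\cB_M$, so (ii) follows from Lemma \ref{l:reg}(ii). From now on $N$ is large and $a^2\le L/4$.

\smallskip\noindent\textbf{Step 1: one peak.} Let $b=\lfloor a^2\rfloor$ and $m=\lceil4ML\rceil$, where $M\ge1$. Let $\cF_M$ be generated by $g$ and the values $A(x)$ with $|x|\le b$ or $|x|\ge m$. By Lemma \ref{l:reg}(i),
\[
\Upsilon=1+\frac{O_a}a+\frac{|A(b)-A(m)|+|A(-b)-A(-m)|}{\sqrt L}
\]
satisfies $\|\Upsilon\|_q\le C_{q,M}$. Let $\cN^+(k)$ be the event that $A(x)\le A_a^*+\varphi_a(x)$ for $b<x\le k$, and let $\cN^-(k)$ be its mirror image. Given $\cF_M$, the two sides are independent and these events are decreasing.

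The event $\cN^+(k)$ says that $A(b)-A(b+j)\ge-\varphi(j)$ for $j\le k-b$, where $\varphi(j)=A_a^*-A(b)+\varphi_a(b+j)$. Here $\varphi(0)\le Ca\Upsilon$. The sum condition in Lemma \ref{l:bridge}(ii) holds by concavity and \eqref{e:phi1}. Domination and that lemma give
\begin{equation}\label{e:oneside}
\P(\cN^\pm(k)\mid\cF_M)\le C_M\Upsilon^2a/\sqrt k\qquad(2b\le k\le m).
\end{equation}
Take $M=1$ and $k=m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\P(\cN_a\cap E)\le C\,\frac{a^2}L\,\P(E)^{1/2}\qquad\text{for every }E\in\cF_1 .
\end{equation}
This proves (i). Since $\E O_a\le Ca$, it also proves the last claim of (ii).

\smallskip\noindent\textbf{Step 2: two peaks.} For $M\ge5$ we have $\cB_M\in\cF_1$. By \eqref{e:cs} and Lemma \ref{l:reg}(ii), we can fix $M$ such that $\P(\cN_a\cap\cB_M)\le\eta a^2/(2L)$ for large $N$. Outside $\cB_M$, any point witnessing $\cR_{a,Ka^2}$ has $|x|<ML$. We treat $x>0$, as the other side is the same.

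Let $K\ge2$ and $D=2^iKa^2<ML$ with $i\ge0$. Let $\sigma$ be the first integer $x>D$ with $A(x)\ge A_a^*-\varphi_a(x)$. Condition on $\cF_M$ and on $A$ up to $\sigma$, and suppose that $\sigma\le2D$ and $\cN^+(\sigma)$ holds. Then $\cN^+(m)$ requires
\[
A(\sigma)-A(\sigma+j)\ge-\varphi_a(\sigma)-\varphi_a(\sigma+j)\qquad(j\le m-\sigma).
\]
We have $2\varphi_a(\sigma)\le4\varphi_a(D)\le C_M\sqrt L$, $m-\sigma\ge L$ and $A(\sigma)-A(m)\le C_M\Upsilon\sqrt L$. Apply Lemma \ref{l:gibbs} for each possible value of $\sigma$. Domination and Lemma \ref{l:bridge}(ii) bound the conditional probability of the last display by $C_M\Upsilon\varphi_a(D)/\sqrt L$. Now use \eqref{e:oneside} for $\cN^+(\lfloor D\rfloor)$ and for $\cN^-(m)$:
\[
\P(\cN_a,\ \sigma\le2D)\le C_M\,\E[\Upsilon^5]\,\frac a{\sqrt L}\cdot\frac a{\sqrt D}\cdot\frac{\varphi_a(D)}{\sqrt L}.
\]
By \eqref{e:phi2}, the sum over $i$ is at most $\eta a^2/(4L)$ once $K$ is large.
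\end{proof}

\subsection{A local limit theorem at the maximum}
The maximizer $Z$ of $A$ is almost surely unique. By (P4), (P5) and Lemma \ref{l:reg}(ii),
\begin{equation}\label{e:weak}
Z/L\Rightarrow\xi+\cT\qquad\text{if }N\to\infty\text{ and }w/L\to\xi .
\end{equation}
We strengthen this to a statement about single lattice sites.

\begin{proposition}\label{p:llt}
The density $f$ has a continuous version, and $f(0)>0$. Let $N\to\infty$, $w/L\to\xi$ and $1\le k=o(L)$. Uniformly over $|z|\le k$ and measurable $\Phi:\R^{2k+1}\to[0,1]$,
\[
L\,\E\Big[\Phi\big((A(z)-A(z+i))_{|i|\le k}\big);\ Z=z\Big]=f(\xi)\,\E\,\Phi\big((\Su_i)_{|i|\le k}\big)+o(1).
\]
\end{proposition}

\begin{proof}
We use small parameters $\theta,\varepsilon,\delta$, chosen in this order, with $\varepsilon\le(\theta/2)^4$. Put
\[
m=\lfloor\varepsilon L\rfloor,\qquad m'=\lfloor L\rfloor,\qquad H=\varepsilon^{1/4}\sqrt L,\qquad g^*=\max_{-m\le x<m}g(x).
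\]
Let $\cF$ be generated by $g$ and $(A(x))_{|x|\ge m}$. Let $\cM$ be the $\cF$-measurable set of real $t$ such that
\[
t>\max_{|x|\ge m}A(x),\qquad\theta\sqrt m\le t-A(\pm m)\le\theta^{-1}\sqrt m,\qquad t\ge g^*+2H .
\]
Throughout, $|z|\le\delta m$ and $N$ is large in terms of the parameters.

\smallskip\noindent\textbf{Step 1: separation from $g$.} We claim that
\begin{equation}\label{e:sep}
\P(A(z)<g^*+2H)\le C\varepsilon^{1/8}.
\end{equation}
Since $g\le A$, Lemma \ref{l:reg}(i) gives $\P(A(z)<g^*-2H)\le C\sqrt m/H\le C\varepsilon^{1/4}$. Given $g$ and $A(z\pm m')$, the density of $A(z)$ is proportional to
\[
p_{m'}\big(t-A(z-m')\big)\,p_{m'}\big(t-A(z+m')\big)\,\varpi(t).
\]
Here $\varpi(t)$ is the mean of $W$ under the two bridges that meet at height $t$, so it is nondecreasing.

Let $K=\varepsilon^{-1/8}$ and suppose that $|t-A(z\pm m')|\le K\sqrt L$. By Lemma \ref{l:kernel}(i), the density on $[t,t+\sqrt L/K]$ is at least $c$ times its value at $t$. So that value is at most $CK/\sqrt L$. By Lemma \ref{l:reg}(i) we conclude that $\P(|A(z)-g^*|\le2H)\le C/K+CKH/\sqrt L$. This proves \eqref{e:sep}.

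\smallskip\noindent\textbf{Step 2: the maximum lies in $\cM$.} Condition on $g$, $A(z)$, $A(\pm m)$ and $A(\pm m')$. Put
\[
u_\pm=\frac{2+|A(z)-A(\pm m)|}{\sqrt m},\qquad U_\pm=\frac{2+|A(z)-A(\pm m')|}{\sqrt L}.
\]
The event $Z=z$ forces $A\le A(z)$ on four conditionally independent pieces. By domination and Lemma \ref{l:kernel}(ii), this has probability at most $Cu_+/\sqrt m$ on $[z,m]$ and at most $Cu_+U_+\sqrt{m/L}$ on $[m,m']$. The left side is similar. So the conditional probability of $Z=z$ is at most $Cu_+^2u_-^2U_+U_-/L$.

By Lemma \ref{l:reg}(i), $u_\pm$ and $U_\pm$ have all moments bounded, uniformly in the parameters. Hence $\P(Z=z)\le C/L$. The first condition in the definition of $\cM$ holds for $t=A(z)$ when $Z=z$. If the second fails, then one of $u_\pm$ is below $2\theta$ or above $1/\theta$. The third is controlled by \eqref{e:sep} and the Cauchy--Schwarz inequality. Therefore
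\begin{equation}\label{e:bad}
L\,\P(Z=z,\ A(z)\notin\cM)\le C(\theta+\varepsilon^{1/16}).
\end{equation}

\smallskip\noindent\textbf{Step 3: factorization.} Write $y_\pm=t-A(\pm m)$, and abbreviate the value of $\Phi$ in the statement to $\Phi$. Lemma \ref{l:gibbs} on $[-m,m]$ gives
\begin{equation}\label{e:fact}
\E[\Phi;\,Z=z,\,A(z)\in\cM\mid\cF]=\frac1{\mathcal Z}\int_\cM Q_{m+z}(0,y_-)\,Q_{m-z}(0,y_+)\,\E^{z,t}[\Phi W]\,dt .
\end{equation}
The normalizing constant $\mathcal Z$ does not depend on $z$ or $\Phi$. Under $\E^{z,t}$, the two halves of $t-A(z+\cdot)$ are independent bridges from $0$ to $y_\pm$, conditioned to stay positive. We make three observations, each uniform in $z$ and $t\in\cM$.

First, Lemma \ref{l:kernel}(iii) gives $Q_{m\pm z}(0,y)=(1+O_\theta(\delta)+o(1))Q_m(0,y)\ge c_\theta/m$ for $y\in\{y_+,y_-\}$.

Second, $W\ge1-2me^{-H}$ if both positive bridges stay below $H$. By optional stopping, the walk from $0$ exceeds $H$ before it is killed with probability at most $2/H$. We have $y_\pm\le H/2$, and $p_j(s)\le1/(2|s|)$ for all $j$ by unimodality. So from above $H$, the density of arriving at $y_\pm$ at any given later time is at most $1/H$. Dividing by $Q_{m\mp z}(0,y_\pm)$, each positive bridge exceeds $H$ with probability at most $C_\theta m/H^2\le C_\theta\varepsilon^{1/2}$.

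Third, consider the first $k$ steps of a positive bridge of length $j=m\pm z$ ending at $y$. Their density with respect to the law of $\Su$ is
\[
\frac{Q_{j-k}(s_k,y)}{Q_j(0,y)}\cdot\frac2{s_k+2}.
\]
By Lemma \ref{l:kernel}(iii) this tends to $1$ uniformly on $\{s_k\le(km)^{1/4}\}$. That event has probability tending to one under $\Su$, by \eqref{e:bessel}. So the two laws are within $o(1)$ in total variation.

Insert these facts into \eqref{e:fact} and take expectations. With $\Lambda=\E\big[\mathcal Z^{-1}\int_\cM Q_m(0,y_-)Q_m(0,y_+)\,dt\big]$, which is independent of $z$ and $\Phi$, we obtain
\begin{equation}\label{e:good}
\E[\Phi;\,Z=z,\,A(z)\in\cM]=\Lambda\big(\E\Phi(\Su)+O_\theta(\delta+\varepsilon^{1/2})+o(1)\big).
\end{equation}

\smallskip\noindent\textbf{Step 4: the constant.} If $\varepsilon$ and $\delta$ are small in terms of $\theta$, then \eqref{e:good} with $\Phi\equiv1$ gives $\Lambda\le2\P(Z=0)\le C/L$. So, given $\eta>0$, \eqref{e:bad} and \eqref{e:good} let us choose $\theta,\varepsilon,\delta$ such that for large $N$
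\[
\big|L\,\E[\Phi;Z=z]-L\Lambda\,\E\Phi(\Su)\big|\le\eta\qquad\text{for all }\Phi\text{ and all }|z|\le\delta m .
\]
Let $\lambda$ be a subsequential limit of $L\Lambda$. Take $\Phi\equiv1$, sum over $z\in LJ$ for an interval $J\subset(-\delta\varepsilon,\delta\varepsilon)$, and use \eqref{e:weak}. This shows that $|f-\lambda|\le\eta$ almost everywhere near $-\xi$. Since $\xi$ and $\eta$ are arbitrary, $f$ has a continuous version. For that version $|f(\xi)-\lambda|\le\eta$, which proves the limit. Finally, $f(0)>0$ by (P5).
\end{proof}

\section{Estimates on the Profile at Time \texorpdfstring{$r$}{r} and its Geodesics}\label{s:h}

Let $\pi$ be admissible. The function
\[
\psi_\pi(t)=\pi^*(1)+\sum_{k\ge0}\pi^*(2^{k+1})\min(1,2^{-k}t)
\]
dominates $\pi^*$. It is nondecreasing and concave, hence subadditive. It satisfies $\int_1^\infty\psi_\pi(t)t^{-3/2}dt<\infty$, because $\int_1^\infty\min(1,2^{-k}t)t^{-3/2}dt\le4\cdot2^{-k/2}$. From now on $\varphi_a$ is defined with $\psi=2\psi_\pi$.

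\begin{lemma}\label{l:h}
There is a function $\hat a\ge\sqrt\ell$ of the weights below $\L_r$, with $\|\hat a\|_q\le C_q\sqrt\ell$ for all $q$, such that for every $x$:
\begin{enumerate}
\item[(i)] $|h(x)|\le\frac12\varphi_{\hat a}(x)$;
\item[(ii)] the path attaining $X^\pi_{\br_x}$ stays within transversal distance $\frac12(\hat a^2+|x|)$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i=i\lceil r^{2/3}\rceil$ for $i\in\Z$. By (P2), (P3) and translation invariance, there are variables $Y_i\ge1$, with all moments bounded uniformly in $r$ and $i$, such that the following holds whenever $|x-x_i|\le r^{2/3}$.
\begin{itemize}
\item $X_{\br_x}\le4r+Y_i\sqrt\ell$ and $T_{\bo_{x_i},\br_x}\ge4r-Y_i\sqrt\ell$.
\item If a path from $\L_0$ to $\br_x$ has largest transversal distance $s\ell$ from $x_i$, with $s\ge Y_i$, then its weight is at most $4r-cs^2\sqrt\ell$.
\end{itemize}
By a union bound, $Y=\sup_iY_i(1+|i|)^{-1/4}$ also has bounded moments.

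Let $s\ell$ be this largest distance for the path attaining $X^\pi_{\br_x}$, and let $\bo_y$ be its starting point. By subadditivity, $|\pi(y)|\le\psi_\pi(|x_i|)+C(1+s)\sqrt\ell$. If $s\ge Y_i$, comparison with the best path from $\bo_{x_i}$ gives
\[
cs^2\le Y_i+2\psi_\pi(|x_i|)/\sqrt\ell+C(1+s).
\]
We have $\psi_\pi(|x_i|)\le C\sqrt{\ell(1+|i|)}$. So in all cases $s\le CY(1+|x|/\ell)^{1/4}$, and then
\[
|h(x)|\le Y_i\sqrt\ell+\psi_\pi(|x_i|)+C(1+s)\sqrt\ell\le\psi_\pi(|x|)+CY\sqrt\ell\,(1+|x|/\ell)^{1/4}.
\]
Take $\hat a=(C'Y)^2\sqrt\ell$ with $C'$ large. Then $\hat a^{1/2}(\hat a^2+|x|)^{1/4}\ge C'Y\sqrt\ell(1+|x|/\ell)^{1/4}$, which gives (i). The distance in (ii) is at most $(s+1)\ell\le\frac12\sqrt\ell\,\hat a^{1/2}(\hat a^2+|x|)^{1/4}\le\frac12(\hat a^2+|x|)$.
\end{proof}

For $j\ge0$, let $V_j$ be the set of vertices $v$ with $0\le v_1+v_2<2r$ whose transversal coordinate lies in $[-2^j\ell,2^j\ell]$. Let $V_{-1}=\emptyset$ and put
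\[
D_j=\E[h(0)\mid\omega|_{V_j}]-\E[h(0)\mid\omega|_{V_{j-1}}].
\]
Then $h(0)-\E h(0)=\sum_{j\ge0}D_j$, and the sum is finite. A superscript $(j)$ means that a quantity is computed after resampling the weights in $V_j$ independently. Set
\[
a_j=\hat a+\hat a^{(j)}+2^{(j+1)/2}\sqrt\ell .
\]

\begin{lemma}\label{l:strip}
We have $\|D_j\|_2\le C2^{-3j}\sqrt\ell$ and $\|a_j\|_q\le C_q2^{j/2}\sqrt\ell$. Both $|h|$ and $|h^{(j)}|$ are at most $\frac12\varphi_{a_j}$, and $h(x)=h^{(j)}(x)$ for $|x|>a_j^2$.
\end{lemma}

\begin{proof}
The bounds on $a_j$, $h$ and $h^{(j)}$ follow from Lemma \ref{l:h}. If $|x|>a_j^2$, then by Lemma \ref{l:h}(ii) the optimal paths to $\br_x$ in both environments avoid $V_j$. So their values agree.

Now let $\tilde h$ be obtained by resampling the weights \emph{outside} $V_j$. If $\hat a^2\le2^{j+1}\ell$ in both environments, then both optimal paths to $\br$ use only weights in $V_j$, and $\tilde h(0)=h(0)$. Hence
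\[
\big\|h(0)-\E[h(0)\mid\omega|_{V_j}]\big\|_2\le\|h(0)-\tilde h(0)\|_2\le C\|h(0)\|_4\,\P(\hat a^2>2^{j+1}\ell)^{1/4}\le C2^{-3j}\sqrt\ell .
\]
Together with $\|h(0)\|_2\le C\sqrt\ell$, this bounds $D_j$.
\end{proof}

\begin{lemma}\label{l:conv}
As $r\to\infty$, the interpolated process $h(\ell\,\cdot)/(2\sqrt\ell)$ converges in law to $\fh$, locally uniformly. Moreover $\sup_y(\fh(y)-R(y))\in L^2$.
\end{lemma}

\begin{proof}
Fix $K$. By Lemma \ref{l:h}(ii), with probability close to one all optimal paths to $\br_x$ with $|x|\le K\ell$ start in $[-y_0,y_0]$. Here $y_0=\lfloor M\ell\rfloor$ with $M$ large, and this holds both for $\pi$ and for flat data. Since $\pi^*(M\ell)=o(\sqrt\ell)$, we may assume that $\pi\equiv0$.

By (P4) it remains to prove tightness. For $x<x'$, the difference $T_{\bo_y,\br_{x'}}-T_{\bo_y,\br_x}$ is nondecreasing in $y$, by exchanging paths where they cross. So on the event above, $h(x')-h(x)$ lies between the values of this difference at $y=-y_0$ and $y=y_0$. The two point-to-point profiles are asymptotically equicontinuous by (P4), because the omitted last weights are $O(\log\ell)$ with high probability. This gives tightness.

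For the last claim, put $M_k=\max_{|x|\le2^k}|\fh(x)|$ and $m_k=\inf_{|x|\ge2^{k-1}}R(x)$. By Lemma \ref{l:h}(i) and Fatou's lemma, $M_0$ has all moments. By stationarity $\E M_k^{12}\le C2^k$, so $\E M_k^3\le C2^{k/4}$. The future infimum of a three-dimensional Bessel process is uniform on the interval from $0$ to its current value. Hence $\P(m_k\le t)\le Ct2^{-k/2}$, and
\[
\E\sup_y(\fh(y)-R(y))_+^2\le\E M_0^2+\sum_{k\ge1}\E[M_k^2;\,m_k\le M_k]\le C+C\sum_{k\ge1}2^{-k/4}<\infty .
\]
The supremum is also at least $\fh(0)$.
\end{proof}

\section{Covariance Upper Bound: Proof of Theorem \ref{t:upper}}\label{s:upper}

The variable $F^{(j)}=\max(h^{(j)}+A)$ is independent of the original weights in $V_j$, and $D_j$ is a centred function of those weights. Therefore
\begin{equation}\label{e:decomp}
\Cov(h(0),F)=\sum_{j\ge0}\E\big[D_j(F-F^{(j)})\big].
\end{equation}

\begin{lemma}\label{l:diff}
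$|F-F^{(j)}|\le Ca_j\one_{\cN_{a_j}}$.
\end{lemma}

\begin{proof}
Write $a=a_j$. By Lemma \ref{l:strip} and \eqref{e:phi1}, $|F-F^{(j)}|\le\sup|h-h^{(j)}|\le\varphi_a(a^2)\le Ca$. Suppose that $F>F^{(j)}$; the other case is symmetric. Then $F$ is attained at some $x$ with $|x|\le a^2$. For $|y|>a^2$ we get
\[
A(y)\le A(x)+h(x)-h(y)\le A_a^*+\tfrac12\varphi_a(x)+\tfrac12\varphi_a(y)\le A_a^*+\varphi_a(y).
\]
For $|y|\le a^2$ the same bound is trivial. So $\cN_a$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The pair $(D_j,a_j)$ is independent of $A$. By \eqref{e:decomp}, Lemma \ref{l:diff}, Proposition \ref{p:near}(i) and Lemma \ref{l:strip},
\[
\Cov(h(0),F)\le\frac CL\sum_{j\ge0}\E\big[|D_j|a_j^3\big]\le\frac{C\ell^2}L\sum_{j\ge0}2^{-3j+3j/2}\le\frac{C\ell^2}L .
\]
For $r\le n/2$ this is the claim, by \eqref{e:split}. For $r>n/2$, use the Cauchy--Schwarz inequality and the bound $\Var(X_m^\pi)\le Cm^{2/3}$, which follows from Lemma \ref{l:h}(i).
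\end{proof}

\section{Covariance Lower Bound: Proofs of Theorems \ref{t:lower} and \ref{t:sharp}}\label{s:lower}

In this section $w=0$. The following inequality holds for every $\pi$, admissible or not.

\begin{lemma}\label{l:hoeff}
For every $K>0$ there is $c_K>0$ such that, for all $1\le r\le n$,
\[
\Cov(h(0),F)\ge c_K\,\ell\ \P\big(F\le A(0)+K\sqrt\ell\big).
\]
\end{lemma}

\begin{proof}
Condition on $A$. Hoeffding's identity writes the conditional covariance as
\[
\iint\big[\P(h(0)>s,F>t)-\P(h(0)>s)\P(F>t)\big]\,ds\,dt .
\]
Both variables are increasing in the weights, so the integrand is nonnegative by the Harris--FKG inequality. If $t\le s+A(0)$, then $h(0)>s$ implies $F>t$, and the integrand equals $\P(h(0)>s)\P(F\le t)$. Integrate over this region only, and then average over $A$. With $h'$ an independent copy of $h(0)$, we obtain
\[
\Cov(h(0),F)\ge\tfrac12\E\big(h'+A(0)-F\big)_+^2\ge\tfrac\ell2\,\P\big(h'\ge(K+1)\sqrt\ell\big)\,\P\big(F\le A(0)+K\sqrt\ell\big).
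\]
Finally, $h(0)\ge\pi(0)+T_{\bo,\br}-4r$. The variable $(T_{\bo,\br}-4r)/(2\sqrt\ell)$ is unbounded above for each $r$, and so is its Tracy--Widom limit in (P4). Hence $\P(h'\ge(K+1)\sqrt\ell)$ is bounded below uniformly in $r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
Choose $K_1\ge1$ such that $a=K_1\sqrt\ell$ satisfies $\P(\hat a\le a)\ge1/2$ for all $r$. On the event $\hat a\le a$, which is independent of $A$, we have $F\le\max(A+\varphi_a)$. Note also that $\ell\min(1,\ell/L)\ge cr^{4/3}n^{-2/3}$. By Lemma \ref{l:hoeff} it is therefore enough to find $K$ such that
\begin{equation}\label{e:goal}
\P\big(\max(A+\varphi_a)\le A(0)+K\sqrt\ell\big)\ge c\min(1,\ell/L).
\end{equation}

Suppose first that $\ell/L\le\varepsilon_0$, where $\varepsilon_0$ is a small constant. Then $N$ is large, and Proposition \ref{p:llt} gives $L\,\P(Z=z)\ge\frac23f(0)$ for all $|z|\le a^2$. Hence
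\[
\P(\cN_a)\ge\P(|Z|\le a^2)\ge f(0)a^2/L .
\]
Let $K_2$ be the constant of Proposition \ref{p:near}(ii) for $\eta=f(0)/4$, and decrease $\varepsilon_0$ so that this proposition applies. Then, with probability at least $f(0)a^2/(2L)$, the event $\cN_a$ holds, $\cR_{a,K_2a^2}$ fails and $O_a\le K_2a$. In that case $A(x)+\varphi_a(x)<A_a^*$ for $|x|>K_2a^2$, and $A(x)+\varphi_a(x)\le A_a^*+2\varphi_a(K_2a^2)$ for all other $x$. Also $A_a^*\le A(0)+K_2a$. This proves \eqref{e:goal}.

Now suppose that $\ell/L>\varepsilon_0$. By Lemma \ref{l:reg}, the variables
\[
L^{-1/2}\max_x\big(A(x)-A(0)+B\sqrt{|x|}\big),\qquad N\ge1,
\]
form a tight family. Since $\varphi_a(x)\le Ba+B\sqrt{|x|}$, the probability in \eqref{e:goal} is at least $1/2$ for large $K$.\qed

\subsection{Proof of Theorem \ref{t:sharp}}
Fix $r$ and put $\chi(t)=\frac12\psi_0((t-r)_+)$. A path from $\L_0$ to $\br_x$ starts within distance $r$ of $x$, so $h(x)\le X_{\br_x}-2\chi(|x|)$. The variables $X_{\br_x}$ are identically distributed with an exponential tail, and $\chi(t)/\log t\to\infty$. By the Borel--Cantelli lemma there is $K$ such that, with probability at least $1/2$, $h(x)\le K\sqrt\ell-\chi(|x|)$ for all $x$. By Lemma \ref{l:hoeff} it suffices to show that $L\,\P(\cE)\to\infty$, where
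\[
\cE=\{A(x)\le A(0)+\chi(|x|)\text{ for all }x\}.
\]

For $z\ge1$, let $E_z$ be the set of paths $(s_0,\dots,s_{2z})$ with $s_z-s_{z-i}\le\chi(i)$ and $s_{z+i}>s_z$ for $1\le i\le z$. Suppose that $Z=z$ and that the path $s_i=A(z)-A(z-i)$ lies in $E_z$. Then the inequality in $\cE$ holds for $|x|\le z$. It also holds for $|x|>z$, since $A(x)\le A(z)\le A(0)+\chi(z)$. So Proposition \ref{p:llt} gives
\[
\liminf_{n\to\infty}L\,\P(\cE)\ge f(0)\sum_{z\ge1}\P(\Su\in E_z).
\]
For the unconditioned walk $S$ started at $0$,
\[
\P(\Su\in E_z)=\tfrac12\E\big[S_{2z}+2;\ S\in E_z,\ S_1,\dots,S_z>0\big].
\]
Bound $S_{2z}+2$ below by $S_{2z}-S_z+2$ and use harmonicity on the last $z$ steps. Then reverse the first $z$ steps. This gives
\[
\P(\Su\in E_z)\ge\P\big(z\text{ is a strict ascending ladder time of }S,\text{ and }S_i\le\chi(i)\text{ for }i\le z\big).
\]
Let $\tau_1<\tau_2<\cdots$ be the ladder times, and let $\nu$ be the first $i$ with $S_{\tau_i}>\chi(\tau_i)$. As $\chi$ is nonnegative and nondecreasing, $S$ can first exceed it only at a ladder time. So the right side above sums over $z$ to $\E\nu-1$.

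The ladder height increments have mean $2$. If $\E\nu$ were finite, Wald's identity would give $2\E\nu=\E S_{\tau_\nu}\ge\E\chi(\tau_1)$. But $\P(\tau_1=k)\sim ck^{-3/2}$ by the Sparre Andersen theorem, so $\E\chi(\tau_1)=\infty$. Hence $\E\nu=\infty$.\qed

\section{Exact Asymptotics: Proof of Theorem \ref{t:main}}\label{s:exact}

We work along a sequence with $n/r\to\infty$ and $w/(2n)^{2/3}\to\xi$. Then $\ell=o(L)$ and $L\sim(2n)^{2/3}$. For $K'\ge K\ge1$ define
\[
F_{K'}=\max_{|x|\le K'\ell}\big(h(x)+A(x)\big),\qquad\Psi_{K,K'}=\E\big[(h(0)-\E h(0))F_{K'};\ |Z|\le K\ell\big].
\]
We first show that this truncation loses nothing to leading order.

\begin{lemma}\label{l:trunc}
$\displaystyle\lim_{K\to\infty}\ \sup_{K'\ge K}\ \limsup_{n\to\infty}\ \frac L{\ell^2}\big|\Cov(h(0),F)-\Psi_{K,K'}\big|=0$.
\end{lemma}

\begin{proof}
As in \eqref{e:decomp}, the difference equals $\sum_j\E[D_j\Delta_j]$, where
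\[
\Delta_j=(F-F^{(j)})-\one_{|Z|\le K\ell}\,(F_{K'}-F^{(j)}_{K'}).
\]
Write $a=a_j$. We claim that $|\Delta_j|\le Ca\one_{\cN_a}$. Lemma \ref{l:diff} handles the first term. The second is at most $Ca$ for the same reason. If it is nonzero, the proof of Lemma \ref{l:diff} gives $A(y)\le A_a^*+\varphi_a(y)$ for $|y|\le K'\ell$, and in particular for $y=Z$. For $|y|>K'\ell$ we then have $A(y)\le A(Z)\le A_a^*+\varphi_a(y)$. So $\cN_a$ holds, and the claim is proved.

Next, suppose that $a^2\le K\ell$ and that $\cR_{a,K\ell}$ fails. Then $|Z|\le K\ell$. Let $x^*\in[-a^2,a^2]$ attain $A_a^*$. For $|y|>K\ell$,
\[
h(y)+A(y)<A_a^*-\tfrac12\varphi_a(y)\le h(x^*)+A(x^*).
\]
The same holds for $h^{(j)}$. So $F=F_{K'}$ and $F^{(j)}=F^{(j)}_{K'}$, which means $\Delta_j=0$.

Given $\eta>0$, let $K_\eta$ be the constant of Proposition \ref{p:near}(ii). If $K_\eta a^2\le K\ell$, then $\Delta_j$ vanishes outside $\cN_a\cap\cR_{a,K_\eta a^2}$. Otherwise we use Proposition \ref{p:near}(i). For large $n$, Lemma \ref{l:strip} now gives
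\[
\sum_j|\E[D_j\Delta_j]|\le\frac CL\sum_j\E\Big[|D_j|\,a_j^3\Big(\eta+\frac{K_\eta a_j^2}{K\ell}\Big)\Big]\le\frac{C\ell^2}L\Big(\eta+\frac{K_\eta}K\Big).
\]
Let $K\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $|z|\le K\ell$ and a deterministic sequence $s\ge0$ with $s(0)=0$, put
\[
\Phi_z(s)=\Cov\Big(h(0),\ \max_{|x|\le K'\ell}\big(h(x)-s(x-z)\big)\Big).
\]
This depends only on $s(i)$ for $|i|\le2K'\ell=o(L)$, and it is nonnegative by the Harris--FKG inequality. The maximum is bounded in absolute value by $\max_{|x|\le K'\ell}|h(x)|$. By Lemma \ref{l:h} this has $L^q$ norm at most $C_{q,K'}\sqrt\ell$, so $\Phi_z\le C_{K'}\ell$. Conditioning on $A$ gives
\[
\Psi_{K,K'}=\sum_{|z|\le K\ell}\E\big[\Phi_z(A(z)-A(z+\cdot));\ Z=z\big].
\]
By Proposition \ref{p:llt},
\begin{equation}\label{e:sum}
\frac L{\ell^2}\Psi_{K,K'}=\frac{f(\xi)}{\ell^2}\sum_{|z|\le K\ell}\E\Phi_z(\Su)+o(1).
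\end{equation}

If $r$ is fixed and $w=0$, the main term in \eqref{e:sum} does not depend on $n$. Lemma \ref{l:trunc} then shows that $L\,\Cov(h(0),F)$ converges. The limit is finite and positive by Theorems \ref{t:upper} and \ref{t:lower}.

Now let $r\to\infty$. If $z/\ell\to t$, then Lemma \ref{l:conv}, \eqref{e:bessel} and the moment bound above give
\[
\frac{\E\Phi_z(\Su)}{4\ell}\longrightarrow c_{K'}(t):=\Cov\Big(\fh(0),\ \max_{|x|\le K'}\big(\fh(x)-R(x-t)\big)\Big)\ge0 .
\]
By bounded convergence, \eqref{e:sum} tends to $4f(\xi)\int_{-K}^Kc_{K'}(t)\,dt$.

As $K'\to\infty$, the maximum in $c_{K'}(t)$ increases to $\sup_x(\fh(x)-R(x-t))$, and it is always at least $\fh(t)$. By stationarity and Lemma \ref{l:conv}, these two bounds have finite $L^2$ norms that do not depend on $t$. So $c_{K'}(t)$ converges boundedly to
\[
c_\infty(t)=\Cov\Big(\fh(-t),\ \sup_y\big(\fh(y)-R(y)\big)\Big)\ge0 .
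\]
Let $K'\to\infty$ and then $K\to\infty$. By Lemma \ref{l:trunc} and monotone convergence,
\[
\frac L{\ell^2}\Cov(h(0),F)\longrightarrow4f(\xi)\lim_{K\to\infty}\int_{-K}^Kc_\infty(t)\,dt .
\]
For $\xi=0$, Theorems \ref{t:upper} and \ref{t:lower} and the inequality $f(0)>0$ show that $0<\int_\R c_\infty<\infty$. Since $4\ell^2/L\sim2^{8/3}r^{4/3}n^{-2/3}$, the theorem follows from \eqref{e:split}.
\end{proof}

\appendix
\section{Random Walk Calculations}\label{s:appa}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
Let $\Gamma_k$ be a sum of $k$ independent exponentials of mean one. Comparing characteristic functions gives
\[
p_k(s)=\E\big[(16\pi\Gamma_k)^{-1/2}e^{-s^2/(16\Gamma_k)}\big].
\]
So $p_k$ is even and unimodal, and $\sqrt{16\pi k}\,p_k(s)-e^{-s^2/(16k)}\to0$ uniformly in $s$. For $k\ge2$ we also get
\begin{equation}\label{e:deriv}
-p_k'(s)=\frac{s\,p_{k-1}(s)}{8(k-1)},\qquad\frac{p_{k-1}(s)}{k-1}\le\frac{p_k(s)}{k-3/2}.
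\end{equation}
For the inequality, note that $p_{k-1}(s)/((k-1)p_k(s))$ is the mean of $1/t$ under the density proportional to $t^{k-3/2}e^{-t-s^2/(16t)}$. This mean is largest at $s=0$, where it equals $1/(k-3/2)$. Integrating the resulting bound on $-p_k'/p_k$ proves (i).

Let $\zeta,\zeta'$ be independent exponentials of mean $2$. We claim that, for $x,y\ge0$ and $k\ge1$,
\begin{equation}\label{e:reflect}
Q_k(x,y)=p_k(y-x)+p_k(x+y)-2\E p_k(x+y+\zeta).
\end{equation}
Denote the right side by $\tilde Q_k(x,y)$, for all real $y$. The case $k=1$ holds because $2\E p(s+\zeta)=p(s)$ for $s\ge0$. We have $\tilde Q_{k+1}(x,\cdot)=\tilde Q_k(x,\cdot)*p$. So the induction step only requires that $\int_{-\infty}^0\tilde Q_k(x,y)e^{y/2}dy=0$. This integral is twice
\[
\E p_k(x+\zeta)+\E p_k(x-\zeta)-2\E p_k(x+\zeta-\zeta').
\]
It vanishes because $\zeta-\zeta'$ has the law of $\pm\zeta$ with a fair sign.

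By \eqref{e:deriv} and \eqref{e:reflect},
\[
Q_k(x,y)=\frac1{16(k-1)}\bigg(\int_{(x-y)^2}^{(x+y)^2}p_{k-1}(\sqrt u)\,du+2\,\E\int_{(x+y)^2}^{(x+y+\zeta)^2}p_{k-1}(\sqrt u)\,du\bigg).
\]
The measure in $u$ has total mass $4xy+8(x+y)+16=4(x+2)(y+2)$. It is supported on $\sqrt u\ge|x-y|$, so \eqref{e:deriv} gives (ii). In the regime of (iii), all but a vanishing fraction of the mass has $\sqrt u=y+o(\sqrt k)$. The Gaussian approximation of $p_{k-1}$ then gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bridge}]
We may assume that $m\ge2$. We may also assume that $y\ge0$, by symmetry in (i) and by monotonicity in (ii).

Both parts use an undershoot bound. Let $1\le j<m$ and $s\ge0$. Condition on the path up to time $j-1$, with $S_{j-1}\ge-s$, and on the event $S_j<-s$. Then $-s-S_j$ has density proportional to $e^{-t/2}p_{m-j}(y+s+t)$ on $t>0$. The second factor is nonincreasing, so the undershoot has mean at most $2$.

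(i) The steps are exchangeable, so $\E S_k=ky/m$ and $\Var S_k\le k\Var S_1$. The undershoot bound gives $\E|S_1|\le y/m+4$. For $k<m$ the variable $S_k$ has a log-concave density, so $\|S_k\|_q\le C_q\|S_k\|_1$ by Borell's lemma \cite{Bor}. Therefore
\[
\|S_k\|_q\le C_q\big(ky/m+\sqrt k\,\|S_1\|_2\big)\le C_q\big(ky/m+\sqrt k\big).
\]

(ii) Let $Y_j=S_j+\varphi(j)$, let $\tau$ be the first $j$ with $Y_j<0$, and put $u_j=\P(\tau>j)$. Set $k_0=\lfloor\min(k/2,\,m^2/(a+y)^2)\rfloor$ and let $1\le i\le k_0$. The step after time $j$ has conditional mean $(y-S_j)/(m-j)$. On $\{\tau>j\}$ we have $-S_j\le\varphi(j)\le a+B\sqrt j$. Hence
\[
\E Y_{\tau\wedge i}\le a+\sum_{j<i}u_je_j,\qquad e_j=\varphi(j+1)-\varphi(j)+\frac{2(y+a+B\sqrt j)}m .
\]
In the other direction, the undershoot bound and the FKG inequality give
\[
\E Y_{\tau\wedge i}\ge\E[(S_i)_+;\tau>i]-2\ge u_i\,\E(S_i)_+-2 .
\]
We have $\E(S_i)_+\ge c\sqrt i$. Indeed, by monotonicity it suffices to check this for $y=0$. In that case $S_i$ is symmetric, with density at most $p_i(0)p_{m-i}(0)/p_m(0)\le C/\sqrt i$.

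Thus $v_i=\sqrt{i+1}\,u_i$ satisfies $v_0=1$ and
\[
v_i\le Ca+C\sum_{j<i}v_j\frac{e_j}{\sqrt{j+1}}\qquad(1\le i\le k_0).
\]
The choice of $k_0$ gives $\sum_{j<k_0}e_j/\sqrt{j+1}\le2B+4$. By the discrete Gronwall inequality, $v_{k_0}\le C_Ba$. So $u_k\le u_{k_0}\le C_Ba/\sqrt{k_0+1}$, which proves (ii).
\end{proof}

\section{The Gibbs Property}\label{s:appb}

Lemma \ref{l:gibbs} is the exponential counterpart of the line ensemble description of polynuclear growth in \cite{Joh}. For completeness we derive it from the local rules of \cite{Fom}.

\begin{proof}[Proof of Lemma \ref{l:gibbs}]
For $i,j\ge0$ we construct a nonincreasing sequence $\lambda^{i,j}$ of nonnegative reals, whose entries after the first $i\wedge j$ are zero. Write $|\lambda|$ for the sum of the entries, and $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Given $\mu=\lambda^{i-1,j-1}$, $\alpha=\lambda^{i-1,j}$ and $\beta=\lambda^{i,j-1}$, define $\lambda=\lambda^{i,j}$ by
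\[
\lambda_1=(\alpha_1\vee\beta_1)+\omega_{(i,j)},\qquad\lambda_{k+1}=(\alpha_{k+1}\vee\beta_{k+1})+(\alpha_k\wedge\beta_k)-\mu_k\quad(1\le k<i\wedge j).
\]
The first formula shows that $\lambda^{i,j}_1=G(i,j)$. The second reflects the interval $[\alpha_{k+1}\vee\beta_{k+1},\,\alpha_k\wedge\beta_k]$. So, for fixed $\alpha$ and $\beta$, the map $(\mu,\omega_{(i,j)})\mapsto\lambda$ is a bijection from $\{\mu\prec\alpha,\beta\}\times\R_+$ onto $\{\lambda\succ\alpha,\beta\}$ that preserves Lebesgue measure. Moreover,
\[
|\lambda|+|\mu|=|\alpha|+|\beta|+\omega_{(i,j)}.
\]

Add the cells of the triangle $\{i,j\ge1,\ i+j\le2N\}$ one at a time, keeping a Young diagram at each stage. By induction, the weights in the diagram correspond, by a measure-preserving bijection, to the interlacing sequences along its boundary. Also by induction, the sum of the weights is half the sum of $\big||\lambda|-|\lambda'|\big|$ over neighbouring boundary sequences $\lambda,\lambda'$.

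For the full triangle, put $\lambda^x=\lambda^{N+w-x,N-w+x}$ and $\mu^x=\lambda^{N+w-x-1,N-w+x}$. Their joint density is
\[
\exp\Big(-\sum_x|\lambda^x|+\sum_x|\mu^x|\Big)\prod_x\one\{\lambda^x\succ\mu^x\prec\lambda^{x+1}\}.
\]
Here $\lambda_1^x=A(x)$. Condition on all entries except the first entry of each sequence, and put $g(x)=\lambda_2^x\vee\lambda_2^{x+1}$. The only constraints on the first entries are $g(x)\le\mu_1^x\le A(x)\wedge A(x+1)$. Integrating out $\mu_1^x$ produces the factor
\[
\big(e^{A(x)\wedge A(x+1)}-e^{g(x)}\big)_+=4\,e^{(A(x)+A(x+1))/2}\;p\big(A(x+1)-A(x)\big)\,\big(1-e^{g(x)-A(x)\wedge A(x+1)}\big)_+ .
\]
The exponential prefactors cancel $e^{-A(x)}$ at every $x$ other than the two ends of the domain. The resulting density of $A$ depends on the conditioned entries only through $g$, and it has the form stated in the lemma.
\end{proof}

\end{document}
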